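\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\nc}{\newcommand}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{dfn}[thm]{Definition}

\nc{\g}{\mathfrak g}
\nc{\h}{\mathfrak h}
\nc{\fl}{\mathfrak l}
\nc{\ft}{\mathfrak t}
\nc{\fa}{\mathfrak a}
\nc{\fc}{\mathfrak c}
\nc{\fe}{\mathfrak e}
\nc{\msl}{\mathfrak{sl}}
\nc{\C}{\mathbb C}
\nc{\cO}{\mathcal O}
\nc{\U}{\mathrm U}
\nc{\T}{\otimes}
\nc{\la}{\lambda}
\nc{\al}{\alpha}
\nc{\om}{\omega}
\nc{\ve}{\varepsilon}
\nc{\pa}{\partial}
\nc{\bd}[1]{\mathbf{#1}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
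\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Zhu's algebras and $C_2$-algebras in type $E_8$]
{Zhu's algebras, $C_2$-algebras and Heisenberg radicals in type $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare Zhu's algebra and the $C_2$-algebra of type $E_8$ on all positive
integer levels. We first show that their dimensions agree on level two, the case
left open by Gaberdiel and Gannon, and we find the graded decomposition there.
We then identify the invariant parts of the $C_2$-algebras with the covariants of a
binary cubic and a binary quintic. It follows that on the remaining levels the
ratio of the two dimensions stays bounded away from one. The proofs rest on
invariants of the Heisenberg radical, which are studied in the last part.
\end{abstract}

\maketitle

\section*{Introduction}
Zhu \cite{Z} attached two algebras to a vertex operator algebra. One is associative
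and governs the irreducible modules. The other, the $C_2$-algebra, is a graded
Poisson algebra which maps onto the associated graded of the first. Gaberdiel and
Gannon \cite{GG} call a vertex operator algebra \emph{anomalous} if this map has a
kernel.

For the vacuum module of a simple Lie algebra $\g$ on an integer level $k\ge 0$ we
denote the two algebras by $A(\g;k)$ and $A_{[2]}(\g;k)$. Two questions about them
were put forward in \cite{GG}, \cite{FFL} and \cite{FL}: when are the dimensions
equal, and how do the graded pieces of $A_{[2]}(\g;k)$ decompose into irreducible
$\g$-modules? Both were answered in type $A$ by B.~Feigin, E.~Feigin and Littelmann
\cite{FFL}, and in type $C$ by E.~Feigin and Littelmann \cite{FL}. In these types
there is no anomaly. More recently Song and Zeng \cite{SZ} proved that a classically
free vertex algebra is never anomalous.

Type $E_8$ behaves differently. For each positive $k\ne2$, Gaberdiel and Gannon named
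one irreducible module which occurs in $A_{[2]}(E_8;k)$ but not in $A(E_8;k)$. They
could not decide whether level two is anomalous. Their modules are excluded from
Zhu's algebra by a parity argument, which leaves open how large the anomaly is.

We answer both questions. On level two there is no anomaly:
\[
\dim A_{[2]}(E_8;2)=\dim A(E_8;2)=15\,077\,130,
\]
and Theorem \ref{graded} gives the graded decomposition. On the other levels the
anomaly takes up a positive proportion of the algebra: there is a constant $c>0$ such
that
\[
\dim A_{[2]}(E_8;k)\ge(1+c)\dim A(E_8;k)\qquad\text{for all }k\ne0,2.
\]
This inequality comes from an exact description of the invariant part of
$A_{[2]}(E_8;k)$ for all $k$ in terms of binary forms (Theorem \ref{inv}). The
description is modelled on Sakai's theorem \cite{Sak}, which identifies the Weyl
invariant $E_8$ Jacobi forms with the covariants of a binary quartic and a binary
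sextic. Type $E_8$ is also the exceptional case in Wirthm\"uller's theorem on Jacobi
forms \cite{W}.

These results fall short of a classification of the anomalous pairs $(\g,k)$. We
treat only $E_8$. In particular, we were not able to settle type $E_7$ for $k\ge2$.

The proofs in \cite{FFL} and \cite{FL} use abelian radicals of parabolic subalgebras,
and $E_8$ has none. We use the Heisenberg radical of the parabolic subalgebra attached
to the highest root. The dual of $A_{[2]}(E_8;k)$ is a space of polynomials on $\g$,
and its highest weight vectors are determined by their restrictions to the minimal
Slodowy slice. On level two this reduces the problem to covariants of small degree
for $E_7$ and $E_8$.

Here is the plan of the paper.

Section 1 contains the definitions and the statement of the comparison theorem.

In Section 2 we find the graded decomposition on level two.

In Section 3 we describe the invariants on all levels and estimate the anomaly.

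Section 4 collects the facts on the Heisenberg radical and on covariants which are
used in Sections 2 and 3. It does not depend on those two sections.

\section{Zhu's and $C_2$-algebras in type $E_8$}
\subsection{Definitions}
Throughout, $\g$ is the complex simple Lie algebra of type $E_8$, $G$ is its adjoint
group, $\h$ is a Cartan subalgebra and $W$ is the Weyl group. Simple roots $\al_i$
and fundamental weights $\om_i$ are numbered as in \cite{B}, so the highest root is
$\theta=\om_8$. We normalize the invariant form by $(\theta,\theta)=2$ and use it to
identify $\h$ with $\h^*$. For $\la=\sum\la_i\om_i$ one has
\begin{equation}\label{level}
(\la,\theta)=2\la_1+3\la_2+4\la_3+6\la_4+5\la_5+4\la_6+3\la_7+2\la_8 .
\end{equation}
Let $P_k^+$ be the set of dominant integral weights with $(\la,\theta)\le k$. The
irreducible module $V(\la)$ of highest weight $\la$ is self-dual.

We write $A(k)$ and $A_{[2]}(k)=\bigoplus_mA^m_{[2]}(k)$ for Zhu's algebra and the
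$C_2$-algebra on level $k$. By \cite{FZ},
\begin{equation}\label{zhu}
A(k)=\U(\g)/\langle e_\theta^{k+1}\rangle\simeq\bigoplus_{\la\in P_k^+}V(\la)\T V(\la)^*.
\end{equation}
The algebra $A_{[2]}(k)$ is the quotient of $S(\g)$ by the ideal generated by
$V((k+1)\theta)\subset S^{k+1}(\g)$; see \cite{GG}, \cite{FFL}. The PBW filtration
gives a surjection of graded algebras and of $\g$-modules
\begin{equation}\label{surj}
A_{[2]}(k)\to\gr A(k).
\end{equation}

We shall work with the dual of $A_{[2]}(k)$. Let $\cO=G e_\theta$ be the minimal
nilpotent orbit. A polynomial $F$ has \emph{degree at most $n$ along} a vector $v$ if
$\pa_v^{n+1}F=0$. If such an $F$ is homogeneous of degree $m$, then it vanishes at the
point $v$ to order at least $m-n$.

\begin{dfn}
Let $M(k)=\bigoplus_mM^m(k)$ be the space of polynomials on $\g$ which have degree at
most $k$ along every element of $\cO$.
\end{dfn}

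The module $V((k+1)\theta)$ is spanned by the powers $x^{k+1}$ with $x\in\cO$. Letting
$S(\g)$ act on $\C[\g]$ by differentiation, we see that $M^m(k)$ is dual to
$A^m_{[2]}(k)$. Hence the two are isomorphic as $\g$-modules.

\begin{lem}\label{basic}
{\it i)} The space $M(k)$ is stable under $G$ and under all partial derivatives. It
contains all polynomials of degree at most $k$, and $M(k)M(l)\subset M(k+l)$.

{\it ii)} Every element of $M(k)$ has degree at most $2k$ along every root $\al\in\h$.
\end{lem}
\begin{proof}
Part {\it i)} is clear. For {\it ii)}, write $\al=x+x'$ with nonzero nilpotent elements
$x,x'$ of the subalgebra $\msl_2(\al)$ attached to $\al$. Both lie in $\cO$, so
$(\pa_x+\pa_{x'})^{2k+1}$ annihilates $M(k)$.
\end{proof}

\subsection{Comparing dimensions}
Our main result is the following.

\begin{thm}\label{main}
{\it i)} The map \eqref{surj} is an isomorphism if and only if $k=0$ or $k=2$.

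{\it ii)} There is a constant $c>0$ such that $\dim A_{[2]}(k)\ge(1+c)\dim A(k)$ for
all $k\ne0,2$.
\end{thm}

For $k=0$ both algebras are equal to $\C$. The case $k=2$ is proved in Section 2 and
part {\it ii)} in Section 3. The ``only if'' part of {\it i)} is due to Gaberdiel and
Gannon \cite{GG}. We include a short proof, using their modules.

\begin{prop}[\cite{GG}]\label{GGprop}
If $k\ne0,2$, then $\dim A_{[2]}(k)>\dim A(k)$.
\end{prop}
\begin{proof}
Since $S^2(\g)=V(0)\oplus V(\om_1)\oplus V(2\om_8)$, the space $M(1)$ contains a highest
weight vector of weight $\om_1$. By \eqref{zhu} and \eqref{surj}, $M(3)$ contains one of
weight $2\om_2$. Taking products, we find $V(\mu)$ in $M(k)$, where
\[
\mu=k\om_1\quad(k\text{ odd}),\qquad \mu=(k-3)\om_1+2\om_2\quad(k\ge4\text{ even}).
\]
Suppose that $V(\mu)\subset V(\la)\T V(\la)$ with $\la\in P_k^+$. Then
$(2\la-\mu,\om_i)\ge0$ for all $i$. The numbers $(\om_i,\om_1)$ are $4,5,7,10,8,6,4,2$, so
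\begin{equation}\label{defect}
2(\la,\theta)-(\la,\om_1)=\la_2+\la_3+2(\la_4+\dots+\la_8).
\end{equation}
For odd $k$ we get $(\la,\om_1)\ge2k$. Then \eqref{defect} forces $2\la=k\om_1$, which
is impossible. For even $k$ we get $(\la,\om_1)\ge2k-1$. Then \eqref{defect} gives
$(\la,\theta)=k$, $\la_4=\dots=\la_8=0$ and $\la_2\le1$, and $\la_2=0$ by parity. As
$(\om_2,\om_2)=8$ and $(\om_2,\om_3)=10$, we obtain
$(2\la,\om_2)=5k<5k+1=(\mu,\om_2)$, a contradiction.
\end{proof}

\section{The graded decomposition of $A_{[2]}(2)$}
\begin{thm}\label{graded}
We have $A^m_{[2]}(2)=0$ for $m\ge6$. The other components are as follows.
\[
\begin{array}{c|l|r}
m&A^m_{[2]}(2)&\dim\\ \hline
0&V(0)&1\\
1&V(\om_8)&248\\
2&V(0)\oplus V(\om_1)\oplus V(2\om_8)&30\,876\\
3&V(\om_8)\oplus V(\om_7)\oplus V(\om_1+\om_8)&809\,875\\
4&V(0)\oplus V(\om_1)\oplus V(\om_2)\oplus V(2\om_8)\oplus V(\om_6)\oplus V(2\om_1)&7\,509\,750\\
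5&V(\om_7)\oplus V(\om_3)&6\,726\,380
\end{array}
\]
\end{thm}

Because of \eqref{surj}, it is enough to bound the multiplicities in $M(2)$ from above.

\begin{nota}
The following objects are discussed in Section \ref{heis}. Let $\g=\bigoplus_{j=-2}^2\g_j$
be the grading defined by $\theta$, and let $U=\exp(\g_1\oplus\g_2)$. Let
$\fl\subset\g_0$ be the subalgebra of type $E_7$, with Cartan subalgebra $\ft$ and
minuscule fundamental weight $\varpi\in\ft$. Then $(\varpi,\varpi)=3/2$, and the
centralizer of $\varpi$ in $\fl$ is $\fe_6\oplus\C\varpi$. Let $v_+\in\g_1$ be a vector of
$\fl$-weight $\varpi$.
\end{nota}

We denote irreducible $\fl$-modules by their dimensions, so that $\fl=\bd{133}$ and
$\g_1=\bd{56}$. We use the following standard decompositions (see \cite{CdM}, \cite{MPR}):
\begin{equation}\label{tables}
\begin{aligned}
S^2(\fl)&=\bd1\oplus\bd{1539}\oplus\bd{7371},\qquad
\Lambda^2(\fl)=\bd{133}\oplus\bd{8645},\\
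S^3(\fl)&=\bd{133}\oplus\bd{1463}\oplus\bd{8645}\oplus\bd{152152}\oplus\bd{238602},\\
\bd{56}\T\bd{56}&=\bd1\oplus\bd{133}\oplus\bd{1463}\oplus\bd{1539},\\
\bd{56}\T\bd{133}&=\bd{56}\oplus\bd{912}\oplus\bd{6480},\\
\bd{56}\T\bd{912}&=\bd{133}\oplus\bd{1539}\oplus\bd{8645}\oplus\bd{40755}.
\end{aligned}
\end{equation}

By Lemma \ref{slice}, a module $V(\mu)$ can occur in $M(2)$ only if $(\mu,\theta)\le4$.
By \eqref{level} there are ten such weights. We list them together with the irreducible
$\fl$-modules $V(\mu)^U$.
\[
\begin{array}{c|c|r|r}
(\mu,\theta)&\mu&\dim V(\mu)&V(\mu)^U\\ \hline
0&0&1&\bd1\\ \hline
2&\om_8&248&\bd1\\
 &\om_1&3\,875&\bd{133}\\ \hline
3&\om_7&30\,380&\bd{56}\\
 &\om_2&147\,250&\bd{912}\\ \hline
4&2\om_8&27\,000&\bd1\\
 &\om_1+\om_8&779\,247&\bd{133}\\
 &\om_6&2\,450\,240&\bd{1539}\\
 &2\om_1&4\,881\,384&\bd{7371}\\
 &\om_3&6\,696\,000&\bd{8645}
\end{array}
\]

We begin with $(\mu,\theta)=4$. By Lemma \ref{slice}, an element of $M^{d+2}(2)$ of
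$\theta$-weight $4$ restricts to the slice as $s^2\varphi(y)$, where $\varphi$ is a form of
degree $d$ on $\fl$, and it is determined by $\varphi$. Let $N=\bigoplus_dN^d\subset\C[\fl]$
be the space of all $\varphi$ obtained in this way. Thus $N^d$ is the sum of the spaces
$V(\mu)^U$ over the summands $V(\mu)$ of $M^{d+2}(2)$ with $(\mu,\theta)=4$. The space $N$
is stable under partial derivatives. By Lemma \ref{test}, the elements of $N^d$ vanish at
$\varpi$ to order at least $d-2$.

\begin{prop}\label{top}
The module $N^3$ is either zero or isomorphic to $\bd{8645}$, and $N^d=0$ for $d\ge4$.
\end{prop}
\begin{proof}
By the table, every irreducible summand of $N$ is isomorphic to a summand of $\End(\fl)$.
So it gives a nonzero equivariant map $\Psi:\fl\to\End(\fl)$ whose matrix entries span
this summand. We use the notation $\Psi_0$, $\psi_\al$ of Section \ref{cov}, and we fix a
root $\al$ of $\fl$ with $\al(\varpi)=1$.

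Let $d=3$. By Lemma \ref{parity}, $\Psi_0=0$ and
$\psi_\al(y)=c_1\al(y)^3+c_2\al(y)(y,y)$. The condition $\psi_\al(\varpi)=0$ gives
$c_1+\frac32c_2=0$. Hence $\Psi$ is a multiple of the skew operator
\[
(\ad y)^3-\tfrac23(y,y)\ad y .
\]
So $N^3$ has at most one irreducible summand, and this summand occurs in
$\Lambda^2(\fl)$. It is not $\bd{133}$, since the cubic equivariant maps $\fl\to\fl$ are
the multiples of $(y,y)y$, which does not vanish at $\varpi$.

Let $d=4$. Now $\Psi$ vanishes to second order at $\varpi$. Lemmas \ref{rigid} and
\ref{double} give $\Psi_0=0$ and
\[
\psi_\al(y)=c_1\al(y)^4+c_2\al(y)^2(y,y).
\]
The gradient of $\psi_\al$ at $\varpi$ is $(4c_1+3c_2)\al+2c_2\varpi$. It must vanish, so
$\Psi=0$. Thus $N^4=0$. Since $N$ is stable under derivatives, $N^d=0$ for all $d\ge4$.
\end{proof}

\begin{prop}\label{middle}
The module $V(\om_7)$ occurs in $M(2)$ only in degrees $3$ and $5$, and $V(\om_2)$ occurs
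only in degree $4$. Each of these three multiplicities is at most one.
\end{prop}
\begin{proof}
Let $\mu=\om_7$ or $\om_2$. By Lemma \ref{slice}, the embeddings $V(\mu)\to M^{d+3}(2)$
correspond injectively and linearly to equivariant maps
\[
\Phi:\fl\times\g_1\to(V(\mu)^U)^*\simeq V(\mu)^U,
\]
where $\Phi(y;v)$ has degree $d$ in $y$ and is linear in $v$. If $F\in M(2)$ has
$\theta$-weight $3$ and $v\in\g_1$, then $\pa_vF\in M(2)$ has $\theta$-weight $4$.
Therefore all components of $\Phi(\,\cdot\,;v)$ lie in $N^d$. In particular $d\le3$.
Moreover, Lemma \ref{test} says that
\begin{equation}\label{constant}
\Phi(y_0+z\varpi;v_+)\ \text{ does not depend on }z\qquad(y_0\in\ft\cap\fe_6).
\end{equation}
Note that $(y_0+z\varpi)v_+=\frac32zv_+$.

Let $\mu=\om_7$. The case $d=3$ does not occur, because $\bd{8645}$ is not a summand of
$\bd{56}\T\bd{56}$. By \eqref{tables}, the equivariant maps of degree $d=0,1,2$ are
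\[
c_0v,\qquad c_1yv,\qquad c_2(y,y)v+c_3y^2v .
\]
Condition \eqref{constant} gives $c_1=0$ and $\frac32c_2+\frac94c_3=0$. This proves the
first claim.

Let $\mu=\om_2$, and let $\pi:\fl\T\g_1\to\bd{912}$ be the projection. The highest weight
of $\bd{912}$ is $\theta'+\varpi$, where $\theta'$ is the highest root of $\fe_6$. A highest
weight vector in a tensor product always involves the highest vector of the second
factor, so here it involves $e_{\theta'}\T v_+$. Since $\pi$ is an orthogonal projection for
an invariant Hermitian form, $\pi(e_{\theta'}\T v_+)\ne0$. The algebra $\fe_6$ is simple and
annihilates $v_+$, and hence
\begin{equation}\label{nonzero}
\pi(y_0\T v_+)\ne0\qquad\text{for all nonzero }y_0\in\fe_6 .
\end{equation}

By \eqref{tables}, the spaces of equivariant maps $\Phi$ of degree $d=0,1,2,3$ have
dimensions $0,1,1,2$. For $d=1,2,3$ they contain the maps
\[
c_0\,\pi(y\T v),\qquad c_1\,\pi(y\T yv),\qquad
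\pi\bigl(y\T(c_2(y,y)+c_3y^2)v\bigr).
\]
At $y=y_0+z\varpi$ and $v=v_+$ these are equal to $\pi(y\T v_+)$ multiplied by
\[
c_0,\qquad \tfrac32c_1z,\qquad c_2(y_0,y_0)+(\tfrac32c_2+\tfrac94c_3)z^2 .
\]
By \eqref{nonzero}, such a map vanishes only if its constants $c_i$ do. So we have listed
all equivariant maps. Condition \eqref{constant} gives $c_1=0$ and
$\frac32c_2+\frac94c_3=0$.

It remains to exclude $d=3$. Take two different weights of $\bd{56}$ whose scalar product
with $\varpi$ is $\frac12$. Their difference lies in $\fe_6$. By \eqref{nonzero}, one of
them, say $\eta$, satisfies $\pi(\eta\T v_+)\ne0$. Applying an element of the Weyl group
of $\fl$ which sends $\eta$ to $\varpi$, we find $v\in\g_1$ with $\varpi v=\frac12v$ and
$\pi(\varpi\T v)\ne0$. The elements of $N^3$ vanish at $\varpi$, so
$\frac32c_2+\frac14c_3=0$. Together with the previous equation this gives $c_2=c_3=0$.
\end{proof}

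\begin{prop}\label{low}
In $\bigoplus_{m\le6}M^m(2)$ the module $V(0)$ occurs only for $m=0,2,4$, the module
$V(\om_8)$ only for $m=1,3$, and $V(\om_1)$ only for $m=2,4$. Each of these multiplicities
is at most one.
\end{prop}
\begin{proof}
The second exponent of $E_8$ is $7$. So in degrees $m\le6$ the invariants are the
multiples of $(x,x)^i$, and the equivariant maps $\g\to\g$ are the multiples of $(x,x)^ix$.
Along $e_\theta$ these have degrees exactly $i$ and $i+1$. This settles $V(0)$ and
$V(\om_8)$.

We regard $V(\om_1)\subset S^2(\g)$ as a space of symmetric operators on $\g$. It is
orthogonal to $V(0)$ and to $V(2\theta)$. So these operators have trace zero, and their
quadratic forms vanish on $\cO$. Let $\Psi:\g\to V(\om_1)$ be equivariant of degree $m$.
Then $m\ne0$, and by Lemma \ref{parity} we may assume that $m$ is even.

A quadratic form on $\msl_2(\al)$ which vanishes on the nilpotent cone is a multiple of
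the invariant form. Hence $2\psi_\al=(\Psi_0\al,\al)$, and $\Psi$ is determined by
$\Psi_0$. Since $\sum_\al\al\T\al=60\cdot\mathrm{Id}$, we also get
\[
0=\Tr\Psi=\Tr\Psi_0+\sum_\al\psi_\al=31\Tr\Psi_0 .
\]
For $m\le6$, Lemma \ref{rigid} now shows that $\Psi$ is determined by the map
$y\mapsto\Psi_0(y)y$. For $m=2,4$ this map is a multiple of $(y,y)^{m/2}y$, so the
multiplicity is at most one. Let $m=6$, and suppose that the entries of $\Psi$ lie in
$M(2)$. By Lemma \ref{basic} they vanish to second order at every root. Then
$\Psi_0(y)y=0$ by Lemma \ref{double}, and so $\Psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graded} and of Theorem \ref{main} i)]
The three propositions show that $M^6(2)=0$. As $M(2)$ is stable under derivatives,
$M^m(2)=0$ for all $m\ge6$. For $d\le2$ we use the inclusion $N^d\subset S^d(\fl)^*$ and
\eqref{tables}. Then the propositions show that for $m\le5$ the module $M^m(2)$ embeds
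into the module listed in Theorem \ref{graded}. The listed dimensions add up to
\[
15\,077\,130=1+248^2+3875^2 .
\]
This is $\dim A(2)$, because $P_2^+=\{0,\om_8,\om_1\}$. By \eqref{surj}, all the
embeddings are isomorphisms, and so is \eqref{surj} itself for $k=2$. The levels
$k\ne0,2$ are covered by Proposition \ref{GGprop}.
\end{proof}

\section{Invariants and binary forms}
\subsection{The ring of invariants}
Consider a cubic and a quintic
\[
a(T)=a_1T^3+a_2T^2+a_3T+a_4,\qquad b(T)=b_1T^5+b_2T^4+\dots+b_6 .
\]
Let $B=\C[a_1,\dots,a_4,b_1,\dots,b_6]$. We give $a_j$ and $b_j$ the \emph{index} $j$, and
write $B=\bigoplus_kB_k$ for the grading by index. The group $SL_2$ acts on binary forms,
and hence on $B$. The translations of $T$ are generated by a derivation $\delta$ of $B$,
which lowers the index by one. For example, $\delta a_2=3a_1$ and $\delta b_2=5b_1$. Let
$\delta^-$ be the opposite derivation, which raises the index by one.

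\begin{dfn}
We set $C=\ker\delta=\bigoplus_kC_k$ and $C^-=\ker\delta^-=\bigoplus_kC^-_k$.
\end{dfn}

Classically, $C$ is the ring of semi-invariants of the two forms. It is isomorphic to
their ring of joint covariants.

\begin{thm}\label{inv}
There is an isomorphism of graded rings $C\simeq\bigoplus_{k\ge0}M(k)^G$. For all $k\ge1$,
\[
\dim A_{[2]}(k)^G=|P_k^+|+\dim C^-_{k-1}.
\]
\end{thm}

Note that $|P_k^+|=\dim A(k)^G$ by \eqref{zhu}. So $C^-_{k-1}$ measures the anomaly in the
invariant part.

Consider the family of surfaces
\begin{equation}\label{family}
Y^2=X^3+a(T)X+b(T).
\end{equation}
Over the subspace $b_1=1$, $b_2=0$ this is the semiuniversal deformation of the simple
singularity of type $E_8$. Put $J=\prod_{\al>0}\al\in\C[\h]$. We use the theorem of
Brieskorn and Slodowy (\cite{Br}, \cite[\S8.7]{Sl}) in the following form. This subspace
is isomorphic to $\h/W$, in such a way that $a_j$ $(1\le j\le4)$ and $b_j$ $(3\le j\le6)$
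become basic invariants of degrees $6j-4$ and $6j-6$. The singular fibres lie exactly over
the irreducible hypersurface $J^2=0$.

Restriction to this subspace gives maps $\rho:C_k\to\C[\h]^W$. Let $\Gamma$ be the
two-dimensional group generated by the translations of $T$ and by the torus which defines
the index. On the set $b_1\ne0$, each $\Gamma$-orbit meets the subspace $b_1=1$, $b_2=0$ in
exactly one point. So $\rho$ is injective on $C_k$. Moreover, $K=\C(\h)^W$ is the field of
$\Gamma$-invariant rational functions of the $a_j$ and $b_j$, and $\rho(F)=F/b_1^k$ for
$F\in C_k$.

In the same way, the subspace $a_1=1$, $a_2=0$ is a cross-section on the set $a_1\ne0$.
Thus $K$ is also the function field of this second subspace. Let $\nu$ be the valuation of
$K$ given by the order of vanishing along its hyperplane $b_1=0$. For $p\in\C[\h]^W$, the
function $b_1^kp$ lies in $B[b_1^{-1}]$, and it lies in $B$ if and only if $\nu(p)\ge-k$.
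Hence
\begin{equation}\label{image}
\rho(C_k)=\{p\in\C[\h]^W:\ \nu(p)\ge-k\}.
\end{equation}
We have to identify $\nu$.

\begin{lem}\label{discr}
We have $\nu(J^2)\ge-57$.
\end{lem}
\begin{proof}
The polynomial $\Delta(T)=4a(T)^3+27b(T)^2$ has degree $10$, and its coefficient of
$T^{10-i}$ has index $i+2$. So its discriminant lies in $C_{126}$. It is nonzero, as one
sees by taking $a=1$ and $b=T^5$. The resultant $R$ of $a$ and $b$ is irreducible and lies
in $C_{23}$.

Near a general point of $R=0$, the quintic has a simple root $T_0$ such that $\ve=a(T_0)$
is a local equation of $R=0$. Then $\Delta$ has two roots near $T_0$, and their difference
is of order $\ve^{3/2}$. Hence $R^3$ divides $\disc\Delta$, and
$D=\disc\Delta/R^3$ lies in $C_{57}$.

The invariants $\rho(\disc\Delta)$, $\rho(R)$ and $\rho(D)$ have degrees $540$, $100$ and
$240$. If the surface \eqref{family} is singular, then $\Delta$ has a multiple root. So
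$J^2$ divides $\rho(\disc\Delta)$. Since $J^2$ is irreducible in $\C[\h]^W$ and has degree
$240$, it does not divide $\rho(R)$. Therefore $\rho(D)$ is a nonzero multiple of $J^2$.
\end{proof}

Let $\Omega$ be a rational form of top degree on a smooth model of $K$. Its
\emph{logarithmic order} $\ell(\Omega)$ is the valuation of its ratio to a local generator
of the top forms with a logarithmic pole along the divisor of $\nu$. This number does not
change if we pass to a finite extension of $K$ and extend $\nu$ to it with rational values.

\begin{lem}\label{form}
Let $\Omega=da_1\cdots da_4\,db_3\cdots db_6$ be the volume form on $\h/W$. Then
$\ell(\Omega)=-29$.
\end{lem}
\begin{proof}
The volume form on $\operatorname{Spec}B$ has index $31$. Contract it with $\delta$ and
with the Euler field of the index grading. The resulting $8$-form $\eta$ has index $30$.
It is invariant under translations and horizontal for $\Gamma$. Hence $\eta/b_1^{30}$
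descends to a rational form on any model of $K$. On the first cross-section $\eta$
restricts to $\pm5\Omega$. On the second it restricts to $\pm3$ times the standard volume
form. So $\Omega$ has a pole of order $30$ along the divisor of $\nu$.
\end{proof}

\begin{prop}\label{valuation}
For nonzero $p\in\C[\h]^W$, the degree of $p$ along $\theta$ is equal to $-2\nu(p)$.
\end{prop}
\begin{proof}
Extend $\nu$ to $\C(\h)$, and put $r(\al)=-\nu(\al)$ for each root $\al$. The roots with
$r(\al)$ below a given bound are the roots lying in some linear subspace, so they form a
Levi subsystem. We can therefore choose Levi subsystems
$\Phi_1\supset\dots\supset\Phi_8\supset\Phi_9=\emptyset$, with $\Phi_i$ of rank $9-i$, and
numbers $r_1\ge\dots\ge r_8$, such that $r=r_i$ on $\Phi_i\setminus\Phi_{i+1}$. Pick
$\beta_i\in\Phi_i\setminus\Phi_{i+1}$. These roots are linear coordinates on $\h$. Put
\[
\sigma=r_1+\dots+r_8,\qquad \kappa=-\nu(J),\qquad
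\epsilon=\ell(d\log\beta_1\wedge\dots\wedge d\log\beta_8)\ge0 .
\]

Up to a constant, $\Omega$ pulls back to $J\,d\beta_1\cdots d\beta_8$. So Lemma \ref{form}
gives $\sigma=29-\kappa+\epsilon$. By Lemma \ref{discr} we have $\kappa\le57/2$, and thus
$\sigma\ge\frac12$. The quadratic invariant $a_1/b_1$ has valuation $-1$, so
$r_1\ge\frac12$.

Let $n_i$ be the number of positive roots outside $\Phi_{i+1}$. Summation by parts gives
\begin{align*}
\kappa&=\sum_{i=1}^7n_i(r_i-r_{i+1})+120r_8,\\
48r_1+9\sigma&=\sum_{i=1}^7(48+9i)(r_i-r_{i+1})+120r_8 .
\end{align*}
The largest Levi subsystems of ranks $7,\dots,1$ have types
$E_7$, $E_6$, $D_5$, $D_4$, $A_3$, $A_2$, $A_1$. Hence $n_1,\dots,n_7$ are at least
$57,84,100,108,114,117,119$. So $n_i\ge48+9i$, with equality only if $i=1$ and $\Phi_2$
has type $E_7$. We conclude that
\[
\tfrac{57}2\ge\kappa\ge48r_1+9\sigma\ge24+\tfrac92=\tfrac{57}2 .
\]
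All our inequalities are therefore equalities. Thus $r_1=\sigma=\frac12$,
$r_2=\dots=r_8=0$ and $\epsilon=0$, and $\Phi_2$ has type $E_7$.

The equality $\epsilon=0$ means that $d\log\beta_2\wedge\dots\wedge d\log\beta_8$ has a
nonzero restriction to the divisor of $\nu$. So the residues of $\beta_2,\dots,\beta_8$ are
algebraically independent. Consequently $-2\nu(p)$ is the degree of $p$ in the variable
$\beta_1$. This is the degree along the line orthogonal to $\Phi_2$. That line is spanned
by a root, and all roots are $W$-conjugate to $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
By Chevalley's restriction theorem and Lemma \ref{chev}, $M(k)^G$ is the space of
$p\in\C[\h]^W$ of degree at most $2k$ along $\theta$. By \eqref{image} and Proposition
\ref{valuation}, this space is $\rho(C_k)$. This proves the first claim.

The ring $B$ is a sum of finite-dimensional $\msl_2$-modules, so
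$B_{k-1}=\delta(B_k)\oplus C^-_{k-1}$. Hence
\[
\dim C_k=\dim B_k-\dim B_{k-1}+\dim C^-_{k-1}.
\]
The generating function of $\dim B_k-\dim B_{k-1}$ is $\prod_j(1-q^j)^{-1}$, where $j$ runs
over $1,2,2,3,3,4,4,5,6$. By \eqref{level}, this is also the generating function of
$|P_k^+|$.
\end{proof}

\begin{cor}\label{growth}
There is $c_0>0$ such that $\dim M(k)^G\ge|P_k^+|+c_0k^8$ for all large $k$.
\end{cor}
\begin{proof}
The graded domain $C^-$ has transcendence degree $9$. So it contains nine algebraically
independent homogeneous elements. Replacing them by powers, we may assume that they have
the same index $n>0$. Then $\dim C^-_{nd}\ge\binom{d+8}8$ for all $d$. The ring $C^-$ also
contains $a_4$ and $5a_3b_6-3a_4b_5$, whose indices $4$ and $9$ are coprime. Multiplying by
monomials in these two elements, we reach every residue class modulo $n$.
\end{proof}

\subsection{The size of the anomaly}
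We recall three results of Kostant \cite{Ko}. Let $H\subset\C[\g]$ be the space of harmonic
polynomials, and let $m_\mu$ be the dimension of the zero weight space of $V(\mu)$. First,
multiplication gives an isomorphism $\C[\g]^G\T H\simeq\C[\g]$. Second, $V(\mu)$ occurs in
$H$ with multiplicity $m_\mu$. Third, it occurs there only in degrees at most the height
$\hgt\mu$.

\begin{proof}[Proof of Theorem \ref{main} ii)]
By Proposition \ref{GGprop} it is enough to consider large $k$. We have
$|P_k^+|=\gamma k^8+O(k^7)$ with $\gamma>0$. Choose $0<\ve<1$ with
$(\gamma+c_0)(1-\ve)^8>\gamma$, and put $d=\lfloor\ve k\rfloor$. By Corollary \ref{growth},
\[
\dim M(k-d)^G-|P_k^+|\ge c_1k^8
\]
for some $c_1>0$ and all large $k$.

Let $\hgt\mu\le d$. The $V(\mu)$-isotypic component of $H$ lies in $M(d)$ by Lemma
\ref{basic}. Multiplying it by $M(k-d)^G$, we see that $V(\mu)$ occurs in $M(k)$ at least
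$m_\mu\dim M(k-d)^G$ times. On the other hand, $V(\mu)$ occurs in $V(\la)\T V(\la)^*$ at
most $m_\mu$ times. So it occurs in $A(k)$ at most $m_\mu|P_k^+|$ times.

For every other $\mu$, the multiplicity in $M(k)$ is at least the multiplicity in $A(k)$,
by \eqref{surj}. Therefore
\[
\dim A_{[2]}(k)-\dim A(k)\ge c_1k^8\sum_{\hgt\mu\le d}m_\mu\dim V(\mu).
\]
Since $\hgt\theta=29$, the sum on the right is at least the dimension of the space of
harmonic polynomials of degree at most $d/29$. The Hilbert series of $H$ has a pole of
order $240$ at $1$, so this dimension is at least $c_2k^{240}$ for some $c_2>0$. Finally,
$\dim V(\la)=O(k^{120})$ for $\la\in P_k^+$ by Weyl's formula. Hence
$\dim A(k)=O(k^{248})$, and the claim follows.
\end{proof}

\section{Heisenberg radicals and covariants}
\subsection{Restriction to the slice}\label{heis}
Let $e=e_\theta$, $h=\theta$, $f$ be the $\msl_2$-triple of the highest root. The
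eigenvalues of $\ad h$ define a grading $\g=\bigoplus_{j=-2}^2\g_j$. Here $\g_2=\C e$,
$\g_{-2}=\C f$ and $\g_0=\fl\oplus\C h$, where $\fl$ is of type $E_7$ with simple roots
$\al_1,\dots,\al_7$. The Heisenberg group $U=\exp(\g_1\oplus\g_2)$ is the unipotent radical
of a maximal parabolic subgroup, and it fixes $e$. For each $\mu$, the space $V(\mu)^U$ is
the top eigenspace of $h$, with eigenvalue $(\mu,\theta)$. It is an irreducible
$\fl$-module.

Consider the subspace
\[
\Sigma=\{sf+y+v+te:\ s,t\in\C,\ y\in\fl,\ v\in\g_1\}.
\]
Its hyperplane $s=1$ is the minimal Slodowy slice. Every $x\in\g$ with $(x,e)\ne0$ is
$U$-conjugate to a point of $\Sigma$: one removes the $\g_{-1}$-component using $\exp\g_1$,
and then the $h$-component using $\exp\g_2$. This is a special case of a standard
decomposition; see \cite[Lemma 2.1]{GaGi}. Thus a $U$-invariant polynomial is determined by
its restriction to $\Sigma$.

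The \emph{$\theta$-weight} of a polynomial is its eigenvalue under $h$. The coordinates
$s$, $y$, $v$, $t$ have $\theta$-weights $2$, $0$, $-1$, $-2$.

\begin{lem}\label{slice}
All $\theta$-weights in $M(k)$ are at most $2k$. Let $F\in M(k)$ be $U$-invariant of
$\theta$-weight $j$. If $j=2k$, then $F|_\Sigma=s^k\varphi(y)$. If $j=2k-1$, then
$F|_\Sigma=s^k\Phi(y;v)$, where $\Phi$ is linear in $v$.
\end{lem}
\begin{proof}
Since $f\in\cO$, the degree of $F|_\Sigma$ in $s$ is at most $k$. A monomial of degrees
$i$, $i'$, $i''$ in $s$, $v$, $t$ has $\theta$-weight $2i-i'-2i''$. All three claims follow.
\end{proof}

The roots $\al_8$ and $\theta-\al_8$ generate a subalgebra $\msl_3$, whose centralizer is
$\fe_6\subset\fl$. We choose matrix units in $\msl_3$ so that $E_{12}$ and $E_{23}$ correspond
to these two roots, $e=E_{13}$ and $f=E_{31}$. Then
\[
\varpi=\tfrac12\theta-\al_8=-\tfrac12(E_{11}-2E_{22}+E_{33})
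\]
is the minuscule fundamental weight of $\fl$. The vectors $v_+=E_{23}$ and $v_-=E_{12}$ lie
in $\g_1$ and have $\fl$-weights $\varpi$ and $-\varpi$.

\begin{lem}\label{test}
In the notation of Lemma \ref{slice}, $\varphi$ has degree at most $k$ along $\varpi$. For
$y_0\in\fe_6$, the polynomial $\Phi(y_0+z\varpi;v_++v_-)$ has degree at most $k-2$ in $z$.
\end{lem}
\begin{proof}
Put $w=E_{21}+E_{32}$ and $u=(E_{12}-E_{23})/s$. Then
\[
[u,sf]=-w,\qquad [u,w]=-2\varpi/s,\qquad [u,[u,w]]=-3(v_++v_-)/s^2 .
\]
Hence for $y\in\fl$ we have
\[
\Ad(\exp u)(sf+w+y)\in sf+\Bigl(y-\frac\varpi s\Bigr)+\Bigl([u,y]-\frac{v_++v_-}{s^2}\Bigr)+\C e .
\]
For $j=2k$ this gives $F(sf+w+y)=s^k\varphi(y-\varpi/s)$. For $j=2k-1$ and $y=y_0\in\fe_6$
we have $[u,y_0]=0$, and so
\[
F(sf+w+y_0)=-s^{k-2}\Phi(y_0-\varpi/s;v_++v_-).
\]
In both cases the left hand side is a polynomial in $s$.
\end{proof}

\begin{rem}
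In Proposition \ref{middle} the map $\Phi$ is vector valued and equivariant. For $y\in\ft$
the vectors $\Phi(y;v_+)$ and $\Phi(y;v_-)$ then have different weights, so Lemma \ref{test}
applies to each of them separately. For $k=2$ this is \eqref{constant}.
\end{rem}

\begin{lem}\label{chev}
Let $F\in\C[\g]^G$ have degree exactly $m$ along $e$. Then $F|_\h$ has degree exactly $2m$
along $\theta$.
\end{lem}
\begin{proof}
The polynomial $F'=\pa_e^mF$ is nonzero and $U$-invariant. We have $\pa_x^{m+1}F=0$ for all
$x\in\cO$. Differentiating this identity at $x=e$, we see that $F'$ is invariant under
translations by $[\g,e]=\C h\oplus\g_1\oplus\C e$. So $F'|_\Sigma$ depends only on $s$ and
$y$, and hence $F'$ does not vanish identically on $\msl_2(\theta)\oplus\fl$. On this
subalgebra we can write
\[
F(sf+zh+te+y)=\sum_i(z^2+st)^iF_i(y)
\]
with invariants $F_i$ of $\fl$. The degree in $t$ is exactly $m$, so the last nonzero term
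is the one with $i=m$. The invariant $F_m$ is nonzero on $\ft$, and the lemma follows.
\end{proof}

\subsection{Covariants of small degree}\label{cov}
Let $\fa$ be of type $E_7$ or $E_8$. In this subsection $\ft$ and $W$ denote its Cartan
subalgebra and Weyl group. Let $n$ be its second exponent, so $n=5$ or $n=7$. The gradients
of the basic invariants have degrees $1,n,\dots$. We use three classical facts about them.
\begin{itemize}
\item They form a basis, over the invariants, of the equivariant polynomial maps
$\fa\to\fa$ (Kostant \cite{Ko}).
\item Their restrictions form a basis, over $\C[\ft]^W$, of the $W$-equivariant polynomial
maps $\ft\to\ft$ (Solomon \cite{So}).
\item These restrictions also form a basis, over $\C[\ft]$, of the polynomial vector fields
tangent to all root hyperplanes (K.~Saito; see \cite[Chapter 6]{OT}).
\end{itemize}

Let $\Psi:\fa\to\End(\fa)$ be an equivariant polynomial map, homogeneous of degree $d$. It
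is determined by its restriction to $\ft$. For $y\in\ft$, the operator $\Psi(y)$ commutes
with the centralizer of $y$. So it acts on the root space of $\al$ by a scalar
$\psi_\al(y)$, and it induces an operator $\Psi_0(y)$ on $\ft$. The polynomials $\psi_\al$
are permuted transitively by $W$.

\begin{lem}\label{parity}
The function $\psi_\al$ is a polynomial in $\al$ and in invariants of even degree of the
Weyl group of the root system in $\al^\perp$. If $d$ is odd, then $\Psi_0=0$ and $\Psi$ is
skew-symmetric.
\end{lem}
\begin{proof}
The stabilizer of $\al$ in $W$ is $W(D_6)$ or $W(E_7)$. It fixes $\psi_\al$, and all its
basic invariants on $\al^\perp$ have even degree. Since $-1\in W$, we have
$\Psi_0(-y)=\Psi_0(y)$ and $\psi_{-\al}(-y)=\psi_\al(y)$. This gives the second claim.
\end{proof}

\begin{lem}\label{rigid}
Let $d$ be even with $2\le d<n$. Suppose that $\Tr\Psi_0(y)=0$ and $\Psi_0(y)y=0$ for all
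$y\in\ft$. Then $\Psi_0=0$, and $\psi_\al$ is divisible by $\al^2$.
\end{lem}
\begin{proof}
Suppose that the centralizer of $y\in\al^\perp$ has the form $\C y\oplus\fc$ with $\fc$
simple. The operator $\Psi(y)$ preserves this centralizer. By Schur's lemma it acts on $\fc$
by the scalar $\psi_\al(y)$. It also annihilates $y$, so $\Tr\Psi_0(y)=0$ gives
$\psi_\al(y)=0$. We exhibit two such points in each type.

In type $E_7$, use the standard coordinates of $D_6$ on $\al^\perp$. The restriction of
$\psi_\al$ to $\al^\perp$ is a combination of $(y,y)^{d/2}$ and, if $d=4$, of
$I=\sum y_i^4$. Take the root $(1,1,0,0,0,0)$, for which $\fc=D_6$, and a minuscule weight
$\frac12(\pm1,\dots,\pm1)$, for which $\fc=E_6$. At these points $I/(y,y)^2$ is equal to
$\frac12$ and $\frac16$.

In type $E_8$, the restriction is a combination of $(y,y)^{d/2}$ and, if $d=6$, of
$I=\sum_\gamma\gamma(y)^6$, where $\gamma$ runs over the roots in $\al^\perp$. Take a root in
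$\al^\perp$, for which $\fc=E_7$, and a sum of two orthogonal roots in $\al^\perp$, for which
$\fc=D_7$. At these points $I/(y,y)^3$ is equal to $192/8=24$ and $1344/64=21$.

In both types the two values differ, so $\psi_\al$ vanishes on $\al^\perp$. By Lemma
\ref{parity} it is even in $\al$, and hence divisible by $\al^2$.

For $y\in\al^\perp$ the operator $\Psi(y)$ commutes with $\msl_2(\al)$. This subalgebra is
the only three-dimensional summand of $\fa$ as a module over it. Hence
\[
\al(\Psi_0(y)u)=\psi_\al(y)\,\al(u)=0\qquad(y\in\al^\perp,\ u\in\ft).
\]
So for each $u$ the vector field $y\mapsto\Psi_0(y)u$ is tangent to all root hyperplanes.
Its degree is less than $n$, so it is a polynomial multiple of the field $y$. Thus
$\Psi_0(y)u=(g(y),u)y$, where $g:\ft\to\ft$ is equivariant of degree $d-1$. This forces
$g(y)=c(y,y)^{d/2-1}y$ for a constant $c$, and $\Psi_0(y)y=0$ gives $c=0$.
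\end{proof}

\begin{lem}\label{double}
Let $d=n-1$. Let $y_0$ be the minuscule weight $\varpi$ in type $E_7$, and a root in type
$E_8$. If $\Psi_0$ vanishes to second order at $y_0$, then $\Tr\Psi_0(y)=0$ and
$\Psi_0(y)y=0$ for all $y\in\ft$.
\end{lem}
\begin{proof}
The trace is a multiple of $(y,y)^{d/2}$ which vanishes at $y_0$, so it is zero.

The equivariant maps $\ft\to\ft$ of degree $n$ form a two-dimensional space, which contains
\[
g_1(y)=(y,y)^{d/2}y,\qquad g_2(y)=\sum_\al\al(y)^n\al .
\]
The differential of each of them at $y_0$ acts by scalars on $\C y_0$ and on $y_0^\perp$.
For $g_1$ the ratio of the two scalars is $n$. For $g_2$ the differential is
$n\sum_\al\al(y_0)^{n-1}\al\T\al$. We compute it using that $\sum_\al\al\T\al$ acts by $24$,
$36$ and $60$ for the root systems $E_6$, $E_7$ and $E_8$. In type $E_7$ the two scalars are
$36n$ and $(36-24)n$, with ratio $3\ne5$. In type $E_8$ they are $(256+56)n$ and $(60-36)n$,
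with ratio $13\ne7$.

So the two differentials are linearly independent, and $g_1$, $g_2$ form a basis. The map
$y\mapsto\Psi_0(y)y$ is a combination of them whose differential at $y_0$ vanishes. Hence
it is zero.
\end{proof}

\end{document}
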